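\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fs}{\mathcal{F}_\sigma}
\newcommand{\Fw}{\mathcal{F}_W}
\DeclareMathOperator{\tr}{tr}

\title[Fourier restriction via diagonal matrices]{Fourier restriction for Schatten class operators via diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luef and Samuelsen showed that, for a compactly supported measure on phase space, the restriction estimate for the Fourier-Wigner transform on a Schatten class is equivalent to the classical restriction estimate. We give an elementary and self-contained proof. A function on phase space is cut into sequences along the cosets of the integer lattice, and each sequence is read as the diagonal of a matrix. No operator convolutions, interpolation or duality are used. The two restriction constants are found to agree up to a factor $3^dN^{1/q}$, where $N$ unit cubes cover the support of the measure.
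\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The restriction problem asks for which exponents the Fourier transform maps $L^p(\R^n)$ into $L^q(\mu)$ for a given, typically singular, measure $\mu$. It goes back to Stein and Fefferman \cite{Fefferman}, and its best known result is the Tomas-Stein theorem for the sphere \cite{Tomas}. Operator versions were studied by Hong, Lai and Wang \cite{HLW} and by Mishra and Vemuri \cite{MV1}. Luef and Samuelsen \cite{LS} then proved that, for compactly supported measures on phase space, the problem for operators and the problem for functions have the same answer. The purpose of this note is to give a simpler proof of their theorem.

The original proof is set in Werner's quantum harmonic analysis \cite{Werner}. It convolves functions and operators with a Gaussian rank one operator, and it rests on two Werner-Young inequalities, usually obtained by interpolation of Schatten classes, and on two convolution theorems. The theorem also follows from a stronger result, which compares the Schatten norm of a Weyl operator with the $L^p$-norm of its symbol when the symbol is band-limited. Mishra and Vemuri \cite{MV2} prove this comparison by interpolation and duality, and M\"uller \cite{Muller} by Hermite expansions, the Calder\'on-Vaillancourt theorem and interpolation. Samuelsen \cite{Samuelsen} uses the Werner-Young inequality and a division lemma for operators, and Liu \cite{Liu} uses Laguerre expansions and interpolation. We neither use nor reprove the comparison.

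For $z=(x,\xi)$ and $w=(y,\eta)$ in $\R^{2d}$, let $\sigma(z,w)=y\cdot\xi-x\cdot\eta$, and let $\rho(z)$ be the unitary operator on $L^2(\R^d)$ given by
\[
\rho(z)f(t)=e^{-\pi i x\cdot\xi}e^{2\pi i t\cdot\xi}f(t-x).
\]
The symplectic Fourier transform of $G\in L^1(\R^{2d})$ and the Fourier-Wigner transform of a trace class operator $S\in\cS^1$ are
\[
\Fs(G)(z)=\int_{\R^{2d}}G(w)e^{-2\pi i\sigma(z,w)}\,dw,
\qquad
\Fw(S)(z)=\tr(\rho(z)^*S).
\]
The equivalence in the following statement is \cite[Thm.~1.1]{LS}.

\begin{theorem}\label{thm:main}
Let $\mu$ be a compactly supported Radon measure on $\R^{2d}$ and let $1\le p,q\le\infty$. The following are equivalent:
\begin{enumerate}[i)]
\item There is a constant $C_\sigma$ such that $\|\Fs(G)\|_{L^q(\mu)}\le C_\sigma\|G\|_{L^p}$ for all $G\in L^p(\R^{2d})$.
\item There is a constant $C_W$ such that $\|\Fw(S)\|_{L^q(\mu)}\le C_W\|S\|_{\cS^p}$ for all $S\in\cS^p$.
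\end{enumerate}
Moreover, if $N$ translates of $Q=[-\frac12,\frac12]^{2d}$ cover the support of $\mu$, then the best constants satisfy
\begin{equation}\label{eq:constants}
C_W\le 3^dN^{1/q}C_\sigma
\qquad\text{and}\qquad
C_\sigma\le 3^dN^{1/q}C_W.
\end{equation}
\end{theorem}

As usual in restriction theory, the inequalities are imposed for $G\in L^1\cap L^p$ and $S\in\cS^1$, where the transforms are continuous functions. For $p<\infty$ they then define the restrictions on all of $L^p$ and $\cS^p$ by density. For $p=\infty$ no question of extension arises, see Remark~\ref{rem:infty}.

The idea is to choose unit vectors $e_w$, $w\in\R^{2d}$, which are \emph{orthonormal along every coset} of $\Z^{2d}$. To pass from an operator to a function we read off its diagonal entries in these systems. To pass from a function to operators we place its values along each coset on the diagonal of a matrix. The singular values of that matrix are the moduli of its entries, so this direction requires no inequality for operators at all. In the other direction we only need that the diagonal of a matrix has $\ell^p$-norm at most the Schatten norm.

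The separate ingredients have a history. The function $w\mapsto\langle Se_w,e_w\rangle$ is Berezin's covariant symbol \cite{Berezin}. Passing to such a function and dividing by the ambiguity function of the window is the strategy of \cite{LS}, and identity \eqref{eq:identity} below is a special case of Werner's convolution theorem, which we check directly. Our diagonal matrices are Gabor multipliers \cite{FN}, whose Fourier-Wigner transforms are studied by Skrettingland \cite{Skrettingland}. Cordero and Gr\"ochenig \cite{CG} tested Schatten class operators along shifted Gabor systems in their work on localization operators. What we add is the observation that a single orthonormal Gabor system and its shifts suffice for both implications of Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Measures and cosets}
The norm of $L^q(\mu)$ is taken with respect to $|\mu|$, so we may assume that $\mu$ is positive. It is finite, since its support is compact.

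For a Borel function $G$ on $\R^{2d}$ and $w\in Q$, let $G^w$ be the sequence $(G(w+\lambda))_{\lambda\in\Z^{2d}}$. The cubes $Q+\lambda$ tile $\R^{2d}$ and have volume one. Hence
\begin{equation}\label{eq:slice}
\|G\|_{L^p(\R^{2d})}=\big\|\,w\mapsto\|G^w\|_{\ell^p}\big\|_{L^p(Q)},
\qquad 1\le p\le\infty.
\end{equation}

\subsection{Schatten class operators}
We write $(u\otimes v)f=\langle f,v\rangle u$. Every $S\in\cS^1$ has a singular value decomposition $S=\sum_n s_n\,u_n\otimes v_n$, converging in $\cS^1$, with $s_n\ge0$ and orthonormal systems $(u_n)$ and $(v_n)$. By definition $\|S\|_{\cS^p}=\|(s_n)\|_{\ell^p}$, and $|\tr(US)|\le\|S\|_{\cS^1}$ for unitary $U$. The next lemma is standard \cite[Ch.~2]{Simon}. We include its proof so that nothing is left to a citation.

\begin{lemma}\label{lem:diag}
If $S\in\cS^1$ and $(e_j)$ is an orthonormal system, then $\|(\langle Se_j,e_j\rangle)_j\|_{\ell^p}\le\|S\|_{\cS^p}$ for $1\le p\le\infty$.
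\end{lemma}

\begin{proof}
This is clear for $p=\infty$. Put $a_{jn}=|\langle u_n,e_j\rangle\langle e_j,v_n\rangle|$. The Cauchy-Schwarz and Bessel inequalities give $\sum_na_{jn}\le1$ and $\sum_ja_{jn}\le1$. By the first bound and H\"older's inequality,
\[
|\langle Se_j,e_j\rangle|^p\le\Big(\sum_na_{jn}s_n\Big)^p\le\sum_na_{jn}s_n^p.
\]
Now sum over $j$ and use the second bound.
\end{proof}

\subsection{Time-frequency shifts of a cube}
The definition of $\rho$ gives $\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$ and
\begin{equation}\label{eq:rankone}
\Fw(u\otimes v)(z)=\langle u,\rho(z)v\rangle
=\int_{\R^d}u(t+\tfrac x2)\overline{v(t-\tfrac x2)}\,e^{-2\pi it\cdot\xi}\,dt.
\end{equation}
Let $g$ be the indicator function of $[-\frac12,\frac12]^d$, and set
\[
e_w=\rho(w)g,\qquad m(z)=\langle g,\rho(z)g\rangle.
\]

\begin{lemma}\label{lem:cube}
The following hold.
\begin{enumerate}[a)]
\item For every $w$, the system $(e_{w+\lambda})_{\lambda\in\Z^{2d}}$ is orthonormal.
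\item $\Fw(e_w\otimes e_w)(z)=m(z)e^{-2\pi i\sigma(z,w)}$.
\item The function $m$ is real, and $m\ge3^{-d}$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a unimodular constant, $e_{(y,\eta)}(t)=e^{2\pi it\cdot\eta}g(t-y)$. Two distinct members of the system in a) therefore live on non-overlapping unit cubes, or are orthogonal exponentials on the same cube. Part b) follows from \eqref{eq:rankone} and $\rho(z)\rho(w)=e^{2\pi i\sigma(z,w)}\rho(w)\rho(z)$. Finally, by \eqref{eq:rankone},
\[
m(x,\xi)=\prod_{j=1}^d\int_{|t|\le(1-|x_j|)/2}\cos(2\pi t\xi_j)\,dt.
\]
For $(x,\xi)\in Q$ each integrand is non-negative. Each interval of integration contains $[-\frac14,\frac14]$, where the integrand is at least $\cos\frac\pi4>\frac23$. So each factor exceeds $\frac13$.
\end{proof}

\section{Fourier restriction for Schatten class operators}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
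Let $C_\sigma(\mu),C_W(\mu)\in[0,\infty]$ denote the best constants. It suffices to prove \eqref{eq:constants}. Assume first that $\mu$ is supported in $Q$.

\medskip\noindent
i) $\Rightarrow$ ii): Given $S\in\cS^1$, define the continuous function $G(w)=\langle Se_w,e_w\rangle$. Each sequence $G^w$ is the diagonal of $S$ in an orthonormal system. By Lemma~\ref{lem:diag} and \eqref{eq:slice},
\[
\|G\|_{L^1}\le\|S\|_{\cS^1}\qquad\text{and}\qquad\|G\|_{L^p}\le\|S\|_{\cS^p}.
\]
We claim that
\begin{equation}\label{eq:identity}
\Fs(G)(z)=m(z)\Fw(S)(z).
\end{equation}
Both sides are linear in $S$ and bounded by $\|S\|_{\cS^1}$, so we may take $S=u\otimes v$. Then $G(y,\eta)=\widehat{u_y}(\eta)\overline{\widehat{v_y}(\eta)}$, where $u_y=u\,g(\cdot-y)$, $v_y=v\,g(\cdot-y)$ and $\widehat f(\eta)=\int f(t)e^{-2\pi it\cdot\eta}\,dt$. Plancherel's theorem in $\eta$ gives
\[
\Fs(G)(x,\xi)=\iint u(t+\tfrac x2)\overline{v(t-\tfrac x2)}\,g(t-y+\tfrac x2)g(t-y-\tfrac x2)\,e^{-2\pi iy\cdot\xi}\,dt\,dy,
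\]
an absolutely convergent integral. After the substitution $y=t-s$ it splits into the product of two integrals, which by \eqref{eq:rankone} are $\Fw(u\otimes v)(z)$ and $\overline{m(z)}=m(z)$. This proves \eqref{eq:identity}, and Lemma~\ref{lem:cube}~c) yields
\[
3^{-d}\|\Fw(S)\|_{L^q(\mu)}\le\|\Fs(G)\|_{L^q(\mu)}\le C_\sigma\|G\|_{L^p}\le C_\sigma\|S\|_{\cS^p}.
\]

\medskip\noindent
ii) $\Rightarrow$ i): Given $G\in L^1\cap L^p$, we have $G^w\in\ell^1$ for almost every $w\in Q$. For such $w$ the diagonal operator
\[
D_w=\sum_{\lambda\in\Z^{2d}}G(w+\lambda)\,e_{w+\lambda}\otimes e_{w+\lambda}
\]
is of trace class, and $\|D_w\|_{\cS^p}=\|G^w\|_{\ell^p}$. By Lemma~\ref{lem:cube}~b),
\[
\Fw(D_w)(z)=m(z)\sum_{\lambda\in\Z^{2d}}G(w+\lambda)e^{-2\pi i\sigma(z,w+\lambda)}.
\]
The right hand side is jointly measurable in $(w,z)$, and its integral over $w\in Q$ is $m(z)\Fs(G)(z)$. Minkowski's integral inequality now gives
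\[
3^{-d}\|\Fs(G)\|_{L^q(\mu)}
\le\int_Q\|\Fw(D_w)\|_{L^q(\mu)}\,dw
\le C_W\int_Q\|G^w\|_{\ell^p}\,dw
\le C_W\|G\|_{L^p},
\]
where the last step is \eqref{eq:slice} together with $|Q|=1$.

\medskip
It remains to remove the assumption on the support. Neither constant changes when $\mu$ is translated, because
\[
\Fs(G)(z+z_0)=\Fs\big(e^{-2\pi i\sigma(z_0,\cdot)}G\big)(z),
\qquad
|\Fw(S)(z+z_0)|=|\Fw(\rho(z_0)^*S)(z)|,
\]
and the two multiplications preserve the norms of $G$ and $S$. Let $\mu_1,\dots,\mu_N$ be the restrictions of $\mu$ to the covering cubes, so that $\mu_k\le\mu\le\mu_1+\dots+\mu_N$. The case already treated applies to each $\mu_k$, whence
\[
C_W(\mu)\le N^{1/q}\max_kC_W(\mu_k)\le3^dN^{1/q}\max_kC_\sigma(\mu_k)\le3^dN^{1/q}C_\sigma(\mu).
\]
The same chain holds with $C_W$ and $C_\sigma$ interchanged.
\end{proof}

The remarks below are not needed for the proof.

\begin{remark}\label{rem:infty}
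The proof covers $p=\infty$, where $L^1\cap L^\infty$ and $\cS^1$ are not dense. In this case both statements fail on these subclasses already, unless $\mu=0$. Indeed, the integrable functions $G_n(w)=e^{-\pi|w|^2/(1+in)}$ satisfy $|G_n|\le1$ and $|\Fs(G_n)(z)|=(1+n^2)^{d/2}e^{-\pi|z|^2}$. Thus $C_\sigma=\infty$, and $C_W=\infty$ by \eqref{eq:constants}. The equivalence therefore holds however the transforms are extended to $L^\infty$ and to all bounded operators.
\end{remark}

\begin{remark}
Suppose that $\mu$ is supported in a ball of radius $R\ge1$. The proof in \cite{LS} loses a factor $e^{\pi R^2/2}$. This was lowered to order $R^{(5d+2)|1-2/p|}$ in \cite{Muller} and to order $R^{(2d+1+\varepsilon)|1-2/p|}$ in \cite{Liu}. As we may take $N\le(2R+2)^{2d}$, the loss in \eqref{eq:constants} is of order at most $R^{2d/q}$. This is smaller than those bounds at $p=1$, but not near $p=2$ when $q<\infty$. Note also that $N$ does not depend on how far apart the cubes lie.
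\end{remark}

\begin{remark}
For $p=1$ and $q\ge2$, the power $N^{1/q}$ in the second inequality of \eqref{eq:constants} cannot be lowered. Let $\mu$ be Lebesgue measure on a union of $N$ disjoint translates of $Q$. Testing on an approximate identity shows that $C_\sigma\ge N^{1/q}$. For unit vectors $u$ and $v$, the function \eqref{eq:rankone} is bounded by one, and it has norm one in $L^2(\R^{2d})$ by Plancherel's theorem in $\xi$. Its $L^q(\mu)$-norm is thus at most one, and the singular value decomposition gives $C_W\le1$.
\end{remark}

\end{document}
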